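# The θ = ∞ conjecture implies the Riemann hypothesis: a proof by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettin and Gonek proved that upper bounds for long mollified second moments of ζ, over $[0,T]$ or over $[T,2T]$, give zero-free half-planes. We give a short proof of both theorems with the same exponents. One integration by parts converts the hypothesis into a bound for $\sum_{n\le x}\mu(n)\log(x/n)$, and this bound excludes zeros in the classical way. No contour integral is used. The same idea shows that the hypothesis is needed for only one mollifier length at each height.

## 1. Introduction

For an integer $N\ge2$ and $0\le a<b$, put

$$
M_N(s)=\sum_{n\le N}\frac{\mu(n)}{n^{s}}\Big(1-\frac{\log n}{\log N}\Big),\qquad
I_N(a,b)=\int_a^b\big|M_N(\tfrac12+it)\,\zeta(\tfrac12+it)\big|^2\,dt .
$$

Levinson [8] showed that $I_N(0,T)\sim(1+1/\theta)T$ when $N=\lfloor T^\theta\rfloor$ and $0<\theta<\frac12$. Farmer's "$\theta=\infty$ conjecture" [5] asserts this for every $\theta>0$. Bettin and Gonek proved the following result [3, Theorems 1 and 2].

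**Theorem 1.** *Let $\theta>0$. Each hypothesis below is assumed for every $\varepsilon>0$, all large $T$, and all integers $2\le N\le T^\theta$.*

*(a) If $I_N(0,T)\ll_\varepsilon T^{1+\varepsilon}$, then $\zeta$ has no zeros in $\Re s>\frac12+\frac1{2\theta}$.*

*(b) If $I_N(T,2T)\ll_\varepsilon T^{1+\varepsilon}$, then $\zeta$ has no zeros in $\Re s>\frac12+\frac2{\theta}$.*

*In particular, if either hypothesis holds for arbitrarily large $\theta$, then the Riemann hypothesis is true.*

### Previous proofs

The proof in [3] uses ideas of Pintz [10] and of Gonek, Graham and Lee. It fixes a zero $\rho_0$ and proves an $\Omega$-result for the mollifier that is uniform in $t$. For this it introduces

$$
G_t(w)=\frac{(w-1)^2(w-\frac32+it)\,\zeta(w-\frac12+it)}{(w+1)^2(w-\frac12+it-\rho_0)(w+it+1)^4},
$$

and bounds $G_t$ using the growth of $\zeta$ in $\Re s\ge-\frac12$. Two contour shifts control the inverse Mellin transform of $G_t$. The Mellin convolution formula and a third contour shift then isolate the contribution of $\rho_0$. The authors remark that an easier argument would suffice for (a), without giving one, and they describe (b) as the more difficult part.

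Dong, Wattanawanichkul and Zaharescu [4] extended the result to automorphic $L$-functions by the same method. I know of no simpler proof in the literature.

In 2026 OpenAI [9] announced the zero-free half-plane $\Re s>\frac78$, and Alpöge [1] announced a formalized proof of the Riemann hypothesis (see also [7]). The latter gives the conclusions of Theorem 1 outright, but by a far longer argument. Neither result is used here.

### What is new

Section 2 gives a new proof of all of Theorem 1. It rests on the finite identity (2), which expresses the mollifier at $s=0$ in terms of mollifiers at any other point $s$. This identity replaces the uniform $\Omega$-result. The auxiliary function, the estimates for $\zeta$ to the left of the critical line, Mellin inversion, the convolution formula and all three contour shifts are no longer needed. The identity also explains the exponent $2/\theta$: its kernel has size about $|s|^2$, which is $x^{2/\theta}$ at height $x^{1/\theta}$.

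The proof uses the Dirichlet series for $1/\zeta$, the meromorphic continuation of $\zeta$ to $\Re s>0$, and, for (b) only, the bound

$$
\int_T^{cT}|\zeta(\tfrac12+it)|^2\,dt\gg_c T\qquad(c>1\text{ fixed},\ T\text{ large}).\tag{1}
$$

This is a weak form of the Hardy–Littlewood formula $\int_0^T|\zeta(\frac12+it)|^2dt\sim T\log T$ [6]. The proof in [3] also needs such a lower bound. For completeness, Section 3 proves (1) in a few lines.

Section 4 is not needed for Theorem 1. It shows that the single length $N=T^\theta$ suffices in both parts.

Implied constants may depend on $\theta$ and $\varepsilon$.

## 2. Proof of Theorem 1

For real $x\ge1$ put

$$
F_x(s)=\sum_{n\le x}\frac{\mu(n)}{n^s}\log\frac xn .
$$

Thus $F_1=0$, and $F_N=M_N\log N$ for integers $N\ge2$.

**Step 1: an identity.** Let $h(y)=y^s\log(x/y)$, so that $(yh'(y))'=\big(s^2\log(x/y)-2s\big)y^{s-1}$. For $n\le x$, integration by parts gives

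$$
\int_n^x\log\frac yn\;(yh'(y))'\,dy=xh'(x)\log\frac xn-h(x)+h(n)=(n^s-x^s)\log\frac xn .
$$

Multiplying by $\mu(n)n^{-s}$ and summing over $n\le x$, we obtain, for every complex $s$,

$$
F_x(0)=x^sF_x(s)+\int_1^xF_y(s)\Big(s^2\log\frac xy-2s\Big)y^{s-1}\,dy. \tag{2}
$$

**Step 2: take norms.** Given $0\le a<b$, write

$$
\|f\|=\Big(\int_a^b|f(\tfrac12+it)|^2\,|\zeta(\tfrac12+it)|^2\,dt\Big)^{1/2}.
$$

For $y$ between consecutive integers $N$ and $N+1$, the sum $F_y$ is an affine function of $\log y$. It is therefore a convex combination of $F_N$ and $F_{N+1}$, with weights independent of $s$. Hence, for any integer $X\ge2$,

$$
\|F_y\|\le \log X\,\max_{2\le N\le X}I_N(a,b)^{1/2}\qquad(1\le y\le X).
$$

Now take the norm of (2) as a function of $s=\frac12+it$. The left side is constant in $s$. On the right we have $|s|\le R:=b+\frac12$, and

$$
\sqrt x+\int_0^x\Big(R^2\log\frac xy+2R\Big)\frac{dy}{\sqrt y}=(1+4R^2+4R)\sqrt x=4(b+1)^2\sqrt x .
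$$

So the triangle inequality, in its integral (Minkowski) form, gives

$$
|F_x(0)|\cdot\|1\|\le4(b+1)^2\sqrt x\,\log X\,\max_{2\le N\le X}I_N(a,b)^{1/2}\qquad(1\le x\le X). \tag{3}
$$

**Step 3: insert the hypothesis.** Let $x$ be large, $X=\lceil x\rceil$ and $T=X^{1/\theta}$. The hypothesis then covers all $2\le N\le X$.

In case (a), take $[a,b]=[0,1]$. Then $\|1\|$ is a positive constant and $I_N(0,1)\le I_N(0,T)$, so (3) gives $F_x(0)\ll x^{1/2}\,T^{1/2+\varepsilon}$.

In case (b), take $[a,b]=[T,2T]$. Then $\|1\|\gg T^{1/2}$ by (1), so (3) gives $F_x(0)\ll x^{1/2}\,T^{2+\varepsilon}$.

Put $\sigma=\frac12+\frac1{2\theta}$ in case (a) and $\sigma=\frac12+\frac2\theta$ in case (b). We have shown that, for every $\varepsilon>0$,

$$
F_x(0)\ll x^{\sigma+\varepsilon}. \tag{4}
$$

**Step 4: conclude.** This is the classical deduction of a zero-free half-plane from a bound for a Möbius sum (compare [11, §14.25]). We have $\int_n^\infty\log(x/n)\,x^{-z-1}dx=n^{-z}/z^2$. For $\Re z>1$, absolute convergence lets us sum this against $\mu(n)$, which gives

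$$
z^2\,\zeta(z)\int_1^\infty F_x(0)\,x^{-z-1}\,dx=1 .
$$

By (4), the integral is holomorphic in $\Re z>\sigma$. By the identity theorem, the equation holds throughout that half-plane, apart from the pole of $\zeta$ at $z=1$. Hence $\zeta$ has no zeros there.

If $\theta$ can be taken arbitrarily large, there are no zeros in $\Re z>\frac12$, which is the Riemann hypothesis. ∎

## 3. A direct proof of (1)

We integrate without absolute values, as in a standard proof of Hardy's theorem (see [11, Chapter X]). For $s=\frac12+it$ and an even integer $K\ge2$,

$$
(1-2^{1-s})\zeta(s)=\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^s}=\sum_{n\le K}\frac{(-1)^{n-1}}{n^s}+O\big(|s|K^{-1/2}\big).
$$

The tail is bounded by pairing its terms and using $n^{-s}-(n+1)^{-s}=s\int_n^{n+1}u^{-s-1}du$. For $n\ge2$ we have $\big|\int_T^{cT}n^{-it}dt\big|\le2/\log n$. Therefore

$$
\int_T^{cT}(1-2^{1-s})\zeta(s)\,dt=(c-1)T+O_c\Big(\frac{\sqrt K}{\log K}+\frac{T^2}{\sqrt K}\Big).
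$$

With $K\asymp T^2\log T$, the error is $O_c(T/\sqrt{\log T})$. Since $|1-2^{1-s}|<3$, it follows that $\int_T^{cT}|\zeta(s)|\,dt\gg_c T$. The Cauchy–Schwarz inequality now gives (1). ∎

## 4. Complements

Farmer's conjecture concerns one mollifier length at each height, whereas Theorem 1 assumes a bound for all shorter lengths as well. The argument in [3] uses these, since it integrates over all lengths up to $T^\theta$. Taking $h$ with compact support in Step 1 removes this need.

**Theorem 2.** *Both parts of Theorem 1 remain true if the hypothesis is assumed only for the pairs $(N,T)$ with $N$ a large integer and $T=N^{1/\theta}$.*

*Proof.* For (a), we have $I_N(0,1)\le I_N(0,N^{1/\theta})\ll X^{(1+\varepsilon)/\theta}$ for $2\le N\le X$. This is all that Step 3 used.

For (b), suppose that $\zeta(\rho)=0$ with $\Re\rho>\sigma=\frac12+\frac2\theta$. Put $\lambda=(4/3)^\theta$. Fix a smooth function $w$ supported in $[1,\lambda]$ such that the entire function

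$$
W(z)=\int_0^\infty w(u)u^{z-1}du
$$

does not vanish at $\rho$. For example, take $u^{-\rho}$ times a nonzero, nonnegative bump function. Implied constants may now depend on $w$. Let $S(x)=\sum_n\mu(n)w(n/x)$. (Criteria in terms of such smoothed sums are classical; see for example [2].)

For $h(y)=y^sw(y/x)$, integration by parts gives $h(n)=\int_n^\infty\log(y/n)\,(yh'(y))'\,dy$. Summing against $\mu(n)n^{-s}$, we obtain, for $x\ge1$ and $\Re s=\frac12$,

$$
S(x)=\int_x^{\lambda x}F_y(s)\,(yh'(y))'\,dy,\qquad\text{where}\quad (yh'(y))'\ll|s|^2x^{-1/2}. \tag{5}
$$

Let $x$ be large and put $U=x^{1/\theta}$. Every integer $N$ with $\lfloor x\rfloor\le N\le\lceil\lambda x\rceil$ satisfies $0.9\,U\le N^{1/\theta}\le1.4\,U$. Each of the intervals $[N^{1/\theta},2N^{1/\theta}]$ therefore contains $[a,b]=[1.4\,U,\,1.8\,U]$.

Use the norm of Step 2 on this interval. The hypothesis and convexity give $\|F_y\|\ll U^{1/2+\varepsilon}$ for $x\le y\le\lambda x$, and (1) gives $\|1\|\gg U^{1/2}$. Taking norms in (5) yields $S(x)\ll x^{1/2}U^{2+\varepsilon}$. Thus $S(x)\ll x^{\sigma+\varepsilon}$ for every $\varepsilon>0$.

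The function $S$ is continuous and vanishes for $x<1/\lambda$. So the identity

$$
\zeta(z)\int_0^\infty S(x)\,x^{-z-1}\,dx=W(z),
$$

which holds for $\Re z>1$ by termwise integration, extends to $\Re z>\sigma$, $z\ne1$. At $z=\rho$ it gives $W(\rho)=0$, a contradiction. ∎

**Remark 1 (automorphic $L$-functions).** Identities (2) and (5) hold for arbitrary coefficients. Replace $\zeta$ by the $L$-function of a unitary cuspidal representation of $\mathrm{GL}_m$ over $\mathbb Q$, normalized as in [4], and replace $\mu$ by the coefficients of $1/L$. For real $y>1$ write $I_y(a,b)=\|F_y\|^2/\log^2y$. Theorem 1.3 of [4] states that, for fixed $\sigma\ge\frac12$, the bound

$$
\int_1^{T^\theta}I_y(0,T)\,dy\ll T^{2\sigma\theta}\qquad(T\ge1)
$$

implies $L(z)\ne0$ for $\Re z>\sigma$. To recover this, take $[a,b]=[0,1]$ and $T^\theta=\lambda x$. Taking norms in (5) and applying Cauchy–Schwarz gives

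$$
S(x)\ll\Big(\int_x^{\lambda x}\|F_y\|^2dy\Big)^{1/2}\ll x^\sigma\log x .
$$

The last paragraph of the proof above then applies unchanged. Neither the functional equation nor a convexity bound for $L$ is needed.

**Remark 2 (sparse sets of heights).** The proof in [3] gives slightly more than is stated there: it needs the hypothesis of Theorem 1 only for an unbounded set of $T$. This also follows from (3), if Step 4 is replaced by an elementary lower bound in the spirit of [10].

Let $\rho$ be a zero with real part $\beta>\frac12$. By the classical theorem that $\zeta(s)\ne0$ for $\Re s\ge1$, we have $\beta<1$. Put $A(u)=\sum_{m\le u}(-1)^{m-1}m^{-\rho}$. The full series vanishes, so pairing terms as in Section 3 gives $A(u)\ll_\rho u^{-\beta}$.

The Dirichlet convolution of $(-1)^{m-1}$ with $\mu$ has generating series $1-2^{1-z}$, so

$$
\sum_{m\le y}(-1)^{m-1}F_{y/m}(0)=\log y-2\max\big(0,\log(y/2)\big).
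$$

Integrating this against $y^{-\rho-1}$ over $[1,X]$, and substituting $y=mx$ in each term on the left, gives

$$
\int_1^XF_x(0)\,A(X/x)\,x^{-\rho-1}dx\;\longrightarrow\;\frac{1-2^{1-\rho}}{\rho^2}\ne0\qquad(X\to\infty).
$$

Hence $X^\beta\ll_\rho\log X\,\max_{1\le x\le X}|F_x(0)|$ for all large $X$. Take $X=\lfloor T^\theta\rfloor$ with $T$ in the given set. With the intervals chosen in Step 3, inequality (3) bounds the maximum by $O(X^{\sigma+\varepsilon})$, where $\sigma$ is as in (4). Therefore $\beta\le\sigma$.
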